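\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Completely Sidon sets and positive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that completely Sidon subsets of a discrete group have
Drury's interpolation property, are stable under finite unions, and have
the Fatou-Zygmund property. We give a short proof, with no loss in the
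constants. All three statements are read off from one positive definite
function with values in $2\times2$ matrices. Its positivity comes from
the Schur product theorem and the fact that a product of two positive
operators has non-negative trace. The same argument gives, without random
matrices, Pisier's characterization of completely Sidon sets by exactness.
\end{abstract}

MSC: 43A46, 43A35, 46L07

\bigskip

Let $G$ be a discrete abelian group. A set $\Lambda\subset G$ is a Sidon
set with constant $C$ when
$$\sum\nolimits_{t\in\Lambda}|c_t|\le
C\sup\nolimits_{\chi\in\widehat G}\Big|\sum\nolimits_{t\in\Lambda}c_t\chi(t)\Big|$$
for every finitely supported family of scalars $(c_t)$. Dually, each
function of modulus at most $1$ on $\Lambda$ is interpolated by the Fourier
transform of a measure of norm at most $C$. Drury \cite{D1} showed that, at
the price of a larger norm, the transform can be made uniformly small
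outside $\Lambda$. He deduced that a union of two Sidon sets is again
Sidon. Later he proved that bounded Hermitian functions on a symmetric
Sidon set not containing the unit can be interpolated using positive
measures \cite{D2}. This is the Fatou-Zygmund property.

Pisier \cite{P1,P2} found that these theorems hold in every discrete group
$G$ once the scalars $c_t$ are replaced by matrices. Write $U_G$ for the
universal representation of $G$, and $C_\Lambda$ for the closed span of
$U_G(\Lambda)$ in the full $C^*$-algebra $C^*(G)$.

\begin{dfn}\label{def}
A set $\Lambda\subset G$ is \emph{completely Sidon} with constant $C\ge1$ if
$$\Big\|\sum\nolimits_{t\in\Lambda}c_t\otimes u_t\Big\|\le
C\Big\|\sum\nolimits_{t\in\Lambda}c_t\otimes U_G(t)\Big\|$$
for all $N$, all finitely supported $c:\Lambda\to M_N$ and all families
$(u_t)$ of unitaries on a Hilbert space. In other words, each of the maps
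$U_G(t)\mapsto u_t$ has completely bounded (c.b.) norm at most $C$ on
$C_\Lambda$.
\end{dfn}

The generators of a free group are the basic example. We give new proofs of
the three main results of \cite{P1}.

\smallskip\noindent
1. Bounded functions from a completely Sidon set to a unital $C^*$-algebra
can be interpolated as in Drury's theorem (Theorem \ref{main}). Hence
finite unions of completely Sidon sets are completely Sidon (Corollary
\ref{union}).

\noindent
2. Completely Sidon sets have the operator valued Fatou-Zygmund property
(Theorem \ref{fz}).

\noindent
3. A set $\Lambda$ is completely Sidon if and only if the dual operator
space $C_\Lambda^*$ is exact (Theorem~\ref{exact}).

\smallskip
The first two settled questions of Bo\.zejko; see \cite[Remark 1.3]{P1}.
We know of two earlier proofs of the union theorem, in \cite{P1} and
\cite{P2}. Both work with decomposable maps on maximal tensor products. In
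\cite{P1}, Kirchberg's factorization property supplies a map from $C^*(G)$
to the von Neumann algebra $M_\Gamma$ of a free group $\Gamma$. Its tensor
square is composed with a projection
$M_\Gamma\otimes_{\max}M_\Gamma\to C^*(\Gamma)$ built from Fell's
absorption principle, and a second such projection, for $G$, extracts a
diagonal part. Point 2 then takes a separate construction, which uses
Bo\.zejko's extension theorem for free groups. Point 3 rests on the random
matrix theorems of Haagerup--Thorbj{\o}rnsen and Collins--Male.

We keep Drury's plan as Pisier adapted it: pass to a free group, square
some Fourier coefficients, and damp the long words by Haagerup's function.
Indeed, the off-diagonal entry of our formula \eqref{formula} is
essentially Pisier's interpolating function; compare
\cite[Lemma 3.9 and Remark 3.10]{P1}. What is new is the way its norm is
controlled, which is where the work lies in \cite{P1}. We complete the
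function to an explicit $2\times2$ matrix, and observe that the positive
definiteness of this matrix is a single inequality between scalar kernels,
of the form ${\rm trace}(ab)\ge0$ for $a,b\ge0$. This replaces the whole
chain of maps between tensor products. The Fatou-Zygmund property follows
by adding up the four entries, and elements of order $2$ need no special
treatment. For Point 3, a dimension count replaces the random matrices.

\section{Notation and background}\label{back}

The unit of a group is denoted by $e$, and inner products are linear in the
second variable. A kernel $k$ on a set, with values in a $C^*$-algebra, is
\emph{positive} if all the finite matrices $[k(x_p,x_r)]$ are positive.
Gram kernels $\langle\xi_x,\xi_y\rangle$ are positive. In particular, so is
the indicator of an equivalence relation. Positive scalar kernels are
stable under averages, pointwise limits and, by Schur's theorem, pointwise
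products.

We use the standard factorization of c.b.\ maps
\cite[Theorems 8.2 and 8.4]{Pa}. If $v:C_\Lambda\to B(H)$ satisfies
$\|v\|_{cb}\le C$, there are a unitary representation $\pi$ of $G$ on a
Hilbert space $K$ and operators $V_0,V_1:H\to K$ such that
\begin{equation}\label{fact}
v(U_G(t))=V_0^*\pi(t)V_1\quad(t\in\Lambda),\qquad
\|V_0\|,\|V_1\|\le\sqrt C.
\end{equation}

Let $A$ be a unital $C^*$-algebra. A function $F:G\to A$ is \emph{positive
definite} if the kernel $F(s^{-1}s')$ is positive. By Naimark's theorem
\cite[Chapter 4]{Pa}, this means that $U_G(s)\mapsto F(s)$ extends to a
completely positive map on $C^*(G)$, whose norm is then $\|F(e)\|$. So
Haagerup's definition \cite{H2} of the decomposable norm reads as follows
for a function $\psi:G\to A$:
$$\|\psi\|_{D(G,A)}=\inf\max\{\|\Psi_{00}(e)\|,\|\Psi_{11}(e)\|\},$$
where $\Psi=[\Psi_{ij}]_{i,j\in\{0,1\}}:G\to M_2(A)$ ranges over the
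positive definite functions with $\Psi_{01}=\psi$. This norm dominates the
c.b.\ norm of $U_G(s)\mapsto\psi(s)$. For $A=\C$ it is the norm of
$B(G)=C^*(G)^*$.

Let $\Gamma=\F_\Lambda$ be the free group on generators
$(g_t)_{t\in\Lambda}$, with word length $|\cdot|$. Let $\nu$ run over its
normal subgroups of finite index, directed by reverse inclusion. Let
$u_\nu$ be the representation of $\Gamma$ by translations on
$H_\nu=\ell_2(\Gamma/\nu)$. We write $\tr$ for the normalized trace of a
matrix, and $\|x\|_2=\tr(x^*x)^{1/2}$. Since free groups are residually
finite, for each $\gamma\in\Gamma$ we have
\begin{equation}\label{rf}
\tr u_\nu(\gamma)=1_{\gamma=e}\quad\text{eventually in }\nu.
\end{equation}

\section{Invariant positive kernels}

Let $Y$ be a finite set. A scalar kernel on $Y\times\Gamma$ is
\emph{invariant} if its value at $((p,\alpha),(r,\beta))$ depends only on
$p$, $r$ and $\alpha^{-1}\beta$. The next lemma is a variant of Godement's
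theorem that two square integrable positive definite functions have a
non-negative inner product (\cite{Go}; see \cite{He} for matrix valued
functions).

\begin{lem}\label{trace}
Let $a$ and $k$ be invariant positive kernels on $Y\times\Gamma$. Assume
that $a$ is the matrix of a bounded operator on $\ell_2(Y\times\Gamma)$.
Then
$$\sum_{x\in Y\times\{e\}}\ \sum_{y\in Y\times\Gamma}|a(x,y)|^2\,k(x,y)\ge0.$$
\end{lem}

\begin{proof}
Put $b(x,y)=a(x,y)k(x,y)$. Multiplying $0\le a\le\|a\|I$ entrywise by $k$
gives $0\le b\le\|a\|\,{\rm diag}(k)$ in the order of positive kernels. The
diagonal of $k$ takes finitely many values, so $b$ is a bounded positive
operator.

For an invariant bounded operator $c$, put $T(c)=\sum_pc((p,e),(p,e))$. If
$c'$ is another one, then translation by $\gamma^{-1}$ in the absolutely
convergent sum
$$T(cc')=\sum\nolimits_{p,r,\gamma}c((p,e),(r,\gamma))\,c'((r,\gamma),(p,e))$$
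shows that $T(cc')=T(c'c)$. The operator $a^{1/2}$ is invariant, and the
sum in the statement equals $T(ba)=T(a^{1/2}ba^{1/2})\ge0$.
\end{proof}

We also need Haagerup's kernel \cite{H1}. We recall the well known
probabilistic proof of its positivity.

\begin{lem}\label{tree}
For $0<\vp\le1$, the kernel $\vp^{|\alpha^{-1}\beta|}$ on $\Gamma$ is
positive.
\end{lem}

\begin{proof}
Keep each edge of the Cayley tree of $\Gamma$ independently with
probability $\vp$. Then $\vp^{|\alpha^{-1}\beta|}$ is the probability that
$\alpha$ and $\beta$ remain connected. It is therefore an average of
indicators of equivalence relations.
\end{proof}

\section{Interpolation}\label{interp}

The following statement contains \cite[Theorem 3.1]{P1}.

\begin{thm}\label{main}
Let $\Lambda\subset G$ be completely Sidon with constant $C$, and let
$0<\vp\le1$. Let $A$ be a unital $C^*$-algebra, and let $z:\Lambda\to A$
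satisfy $\sup_\Lambda\|z\|\le1$. There is a positive definite function
$\Psi:G\to M_2(A)$ such that
\begin{align}
\Psi_{01}(t)&=\vp z(t)\quad(t\in\Lambda),&
\|\Psi_{01}(s)\|&\le C^2\vp^3\quad(s\notin\Lambda),\label{off}\\
\|\Psi_{ii}(e)\|&\le C^2,&
\|\Psi_{ii}(s)\|&\le C^2\vp^2\quad(s\ne e)\label{diag}
\end{align}
for $i=0,1$. In particular, $\psi=\Psi_{01}/\vp$ satisfies
$$\psi_{|\Lambda}=z,\qquad\|\psi\|_{D(G,A)}\le C^2/\vp,\qquad
\sup\nolimits_{G\setminus\Lambda}\|\psi\|\le C^2\vp^2.$$
\end{thm}

The proof has two steps. Lemma \ref{kernel} turns the Sidon property into a
scalar positive kernel. We then write down $\Psi$ and apply Lemma
\ref{trace}. First we derive the union theorem in the usual way.

\begin{cor}\label{union}
If $\Lambda_1,\Lambda_2\subset G$ are completely Sidon with constants
$C_1,C_2$, then $\Lambda=\Lambda_1\cup\Lambda_2$ is completely Sidon with
constant $\frac83(C_1^3+C_2^3)$.
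\end{cor}

\begin{proof}
Shrinking $\Lambda_2$, we may assume the two sets disjoint. Fix a finitely
supported $c:\Lambda\to M_N$. Let $M<\infty$ be the supremum of
$\|\sum c_t\otimes z(t)\|$ over all families $z$ of Hilbert space
contractions. Given such a $z$, Theorem \ref{main} with $\vp=1/(2C_j)$
provides functions $\psi_j$ of decomposable norm at most $2C_j^3$, equal to
$z$ on $\Lambda_j$ and bounded by $1/4$ elsewhere. Then
$\|z-\psi_1-\psi_2\|\le1/4$ on $\Lambda$, so
$$\Big\|\sum c_t\otimes z(t)\Big\|\le
2(C_1^3+C_2^3)\Big\|\sum c_t\otimes U_G(t)\Big\|+M/4.$$
Take the supremum over $z$ and solve for $M$.
\end{proof}

The next lemma is a scalar substitute for \cite[Remark 1.4]{P1}. This use
of finite quotients of free groups goes back to Wassermann \cite{W}.

\begin{lem}\label{kernel}
If $\Lambda$ is completely Sidon with constant $C$, there are functions
$a_{ij}:G\times\Gamma\to\C$, $i,j\in\{0,1\}$, with the following
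properties.
\begin{itemize}
\item[\rm(i)] The kernel
$((i,s,\alpha),(j,s',\beta))\mapsto a_{ij}(s^{-1}s',\alpha^{-1}\beta)$ on
$\{0,1\}\times G\times\Gamma$ is positive.
\item[\rm(ii)] Each matrix $[a_{ij}(s,\alpha^{-1}\beta)]_{\alpha,\beta}$ has
norm at most $C$ on $\ell_2(\Gamma)$. In particular,
$\sum_\gamma|a_{ij}(s,\gamma)|^2\le C^2$.
\item[\rm(iii)] $a_{01}(t,\gamma)=1_{\gamma=g_t}$ for $t\in\Lambda$ and
$\gamma\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The map $v_\nu:U_G(t)\mapsto u_\nu(g_t)$ has c.b.\ norm at most $C$ on
$C_\Lambda$. Factor it as in \eqref{fact}, with $\pi,V_0,V_1$ depending on
$\nu$, and put
$$a^\nu_{ij}(s,\gamma)=\tr\big(V_i^*\pi(s)V_j\,u_\nu(\gamma)^*\big).$$
These functions are bounded by $C$. Let $a_{ij}$ be their pointwise limits
along a subnet.

The kernel in (i) formed with $a^\nu$ is the Gram kernel of the operators
$\pi(s)V_iu_\nu(\alpha)^*$ for the inner product $\tr(S^*S')$. This proves
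(i). For finitely supported $x,y:\Gamma\to\C$, put
$\hat x=\sum x(\alpha)u_\nu(\alpha)^*$ and define $\hat y$ likewise. Then
$$\Big|\sum\nolimits_{\alpha,\beta}\overline{x(\alpha)}\,
a^\nu_{ij}(s,\alpha^{-1}\beta)\,y(\beta)\Big|
=|\tr(\hat x^*V_i^*\pi(s)V_j\hat y)|\le C\|\hat x\|_2\|\hat y\|_2.$$
By \eqref{rf} the right side is eventually $C\|x\|_{\ell_2}\|y\|_{\ell_2}$,
which proves (ii). Finally
$a^\nu_{01}(t,\gamma)=\tr u_\nu(g_t\gamma^{-1})$, so \eqref{rf} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that each $z(t)$ is unitary. Indeed, in general we apply the
unitary case to the Halmos dilation
$$\begin{pmatrix}z&(1-zz^*)^{1/2}\\(1-z^*z)^{1/2}&-z^*\end{pmatrix}
:\Lambda\to M_2(A)$$
and compress each $\Psi_{ij}$ to its upper left corner.

Let $q:\Gamma\to G$, $d:\Gamma\to\Z$ and $\sigma:\Gamma\to U(A)$ be the
homomorphisms sending $g_t$ to $t$, $1$ and $z(t)$ respectively. Define
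\begin{equation}\label{formula}
\Psi_{ij}(s)=\sum_{\gamma:\ q(\gamma)=s,\ d(\gamma)=j-i}
\vp^{|\gamma|}\,|a_{ij}(s,\gamma)|^2\,\sigma(\gamma).
\end{equation}
By (ii) the series converges absolutely, and its norm is at most $C^2\vp^n$
if all the words in it have length at least $n$. Note that $|\gamma|$ and
$d(\gamma)$ have the same parity. Hence we can take $n=2$ for
$\Psi_{ii}(s)$ when $s\ne e$, and $n=3$ for $\Psi_{01}(s)$ when
$s\notin\Lambda$. By (iii), $\Psi_{01}(t)=\vp z(t)$ for $t\in\Lambda$. This
proves \eqref{off} and \eqref{diag}.

To see that $\Psi$ is positive definite, let $A\subset B(H)$ unitally, and
take a finite family $(i_p,s_p,h_p)_{p\in Y}$ in $\{0,1\}\times G\times H$.
Put $\theta(p,\alpha)=(s_pq(\alpha)^{-1},\,i_p-d(\alpha))\in G\times\Z$.
For $x=(p,\alpha)$ and $y=(r,\beta)$ we have
\begin{equation}\label{theta}
\theta(x)=\theta(y)\iff
q(\alpha^{-1}\beta)=s_p^{-1}s_r\ \text{ and }\ d(\alpha^{-1}\beta)=i_r-i_p.
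\end{equation}
Thus the following kernels on $Y\times\Gamma$ are invariant:
\begin{align*}
a(x,y)&=a_{i_pi_r}(s_p^{-1}s_r,\alpha^{-1}\beta),\\
k(x,y)&=\vp^{|\alpha^{-1}\beta|}\;1_{\theta(x)=\theta(y)}\;
\langle\sigma(\alpha)h_p,\sigma(\beta)h_r\rangle.
\end{align*}
The kernel $a$ is positive by (i). It defines a bounded operator by (ii),
since $Y$ is finite. The kernel $k$ is a product of three positive kernels,
by Lemma \ref{tree}. Now \eqref{formula}, \eqref{theta} and Lemma
\ref{trace} give
\[
\sum_{p,r\in Y}\langle h_p,\Psi_{i_pi_r}(s_p^{-1}s_r)h_r\rangle
=\sum_{x\in Y\times\{e\}}\ \sum_{y\in Y\times\Gamma}|a(x,y)|^2k(x,y)\ge0.
\qedhere
\]
\end{proof}

\begin{rem}\label{approx}
The Sidon property served only to produce the maps $v_\nu$ in Lemma
\ref{kernel}. The lemma, and with it the conclusion of Theorem \ref{main},
holds whenever there are maps $v_\nu:C_\Lambda\to B(H_\nu)$ with
$$\|v_\nu\|_{cb}\le C,\qquad
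\lim\nolimits_\nu\|v_\nu(U_G(t))-u_\nu(g_t)\|_2=0\quad(t\in\Lambda).$$
The proofs of (i) and (ii) are unchanged. For (iii), the Cauchy--Schwarz
inequality shows that $a^\nu_{01}(t,\gamma)-\tr u_\nu(g_t\gamma^{-1})\to0$.
\end{rem}

\begin{rem}[Logarithmic bounds]\label{log}
As in \cite[Remark 3.4]{P1}, M\'ela's averaging argument \cite{M} improves
the estimates. Group the terms of \eqref{formula} by length, so that
$\Psi_{01}=\sum_{m\text{ odd}}\vp^mP_m$. The functions $P_m$ do not depend
on $\vp$, and $\sum_m\|P_m(s)\|\le C^2$. Moreover $P_1$ equals $z$ on
$\Lambda$ and $0$ elsewhere, while the other $P_m$ vanish on $\Lambda$.
Since $\psi_x=\sum x^mP_m$ is odd in $x$, we have
$\|\psi_x\|_{D(G,A)}\le C^2$ for $-1\le x\le1$.

For real polynomials $f$ of degree at most $n$, where $n\ge1$, Bernstein's
inequality gives $|f'(0)|\le2n\sup_{[-1/2,1/2]}|f|$. By finite dimensional
duality, there is a finitely supported real measure $\mu$ on $[-1/2,1/2]$
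with $\|\mu\|\le2n$ and $\int f\,d\mu=f'(0)$ for all such $f$. For $m>n$ we
have $|\int x^md\mu|\le n2^{-n}$. Hence $\psi=\int\psi_x\,d\mu(x)$ satisfies
$$\psi_{|\Lambda}=z,\qquad\|\psi\|_{D(G,A)}\le2nC^2,\qquad
\sup\nolimits_{G\setminus\Lambda}\|\psi\|\le n2^{-n}C^2.$$
So an error $C^2\vp$ can be achieved with norm $O(C^2\log(2/\vp))$. The
proof of Corollary \ref{union} then gives the constant $O(C^2\log(2C))$,
where $C=\max\{C_1,C_2\}$.
\end{rem}

\section{Fatou-Zygmund property}\label{secfz}

A function $\varphi$ on a symmetric set is \emph{Hermitian} if
$\varphi(t^{-1})=\varphi(t)^*$. The diagonal estimates \eqref{diag} give
\cite[Theorem 4.1]{P1}, with a constant of the same order $C^4$.

\begin{thm}\label{fz}
Let $\Lambda\subset G\setminus\{e\}$ be symmetric and completely Sidon with
constant $C$, and let $A$ be a unital $C^*$-algebra. Every Hermitian
$\varphi:\Lambda\to A$ with $\sup_\Lambda\|\varphi\|\le1$ extends to a
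positive definite function $F:G\to A$ with $F(e)=6C^4\,1_A$.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} with $z=\varphi$ and $\vp=1/(2C^2)$. The function
$f=(2\vp)^{-1}\sum_{i,j}\Psi_{ij}$ is positive definite. For $t\in\Lambda$
we have $\Psi_{10}(t)=\Psi_{01}(t^{-1})^*=\vp\varphi(t)$. Hence \eqref{off}
and \eqref{diag} give
$$\sup\nolimits_\Lambda\|\varphi-f\|\le C^2\vp=\tfrac12,\qquad
\|f(e)\|\le C^2(1+\vp^3)/\vp\le3C^4.$$
We now iterate, as in \cite{D2}. The function $2(\varphi-f)$ is Hermitian
and bounded by $1$ on $\Lambda$, so the same step applies to it. Continuing,
we get positive definite functions $f_n$ with
$\sup_G\|f_n\|=\|f_n(e)\|\le3C^4$ such that $F_0=\sum_{n\ge0}2^{-n}f_n$
extends $\varphi$. Finally, add to $F_0$ the positive definite function
that equals $6C^4\,1_A-F_0(e)\ge0$ at $e$ and vanishes elsewhere.
\end{proof}

For instance, suppose $\Lambda$ is the disjoint union of $\Lambda_1$ and
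$\Lambda_1^{-1}$. Taking $A=C^*(\F_{\Lambda_1})$, we see that
$t^{\pm1}\mapsto g_t^{\pm1}$ $(t\in\Lambda_1)$ extends to a completely
positive map $C^*(G)\to C^*(\F_{\Lambda_1})$.

\section{Characterization by exactness}

We refer to \cite{P3} for the following notions. The dual operator space
$C_\Lambda^*$ is normed by $M_N(C_\Lambda^*)=CB(C_\Lambda,M_N)$. For an
operator space $X$, let $\ex(X)$ be the infimum of the numbers $K$ such that
each finite dimensional subspace of $X$ has an isomorphism $w$ onto a
subspace of a matrix algebra with $\|w\|_{cb}\le1$ and
$\|w^{-1}\|_{cb}\le K$. The space $X$ is \emph{exact} if $\ex(X)<\infty$.

The next result is \cite[Theorem 5.1]{P1}, with the same constants. Finite
quotients of free groups were applied to exact operator spaces by Junge and
Pisier \cite{JP}. They suffice here because Remark \ref{approx} lets us
discard a subspace of small relative dimension.

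\begin{thm}\label{exact}
If $C_\Lambda^*$ is exact, then $\Lambda$ is completely Sidon with constant
$4\ex(C_\Lambda^*)^2$. If $\Lambda$ is completely Sidon with constant $C$,
then $\ex(C_\Lambda^*)\le C$.
\end{thm}

\begin{proof}
If $\Lambda$ is completely Sidon, then $C_\Lambda$ is $C$-completely
isomorphic to $\ell_1(\Lambda)$ with its maximal operator space structure.
The dual of that space is the commutative $C^*$-algebra
$\ell_\infty(\Lambda)$, for which $\ex=1$. This gives the second assertion.

For the first, fix $K>\ex(C_\Lambda^*)$, $R>2$ and a finite set
$S\subset\Lambda$. It suffices to show that $S$ is completely Sidon with
constant $K^2R^2$. In this proof $\Gamma=\F_S$, and $\lambda_G,\lambda_\Gamma$
denote the left regular representations.

For $t\in S$, define the coefficient functional $f_t\in C_\Lambda^*$ by
$$f_t(x)=\langle\delta_t,\lambda_G(x)\delta_e\rangle
=\langle\delta_e,\lambda_G(x)\delta_{t^{-1}}\rangle.$$
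The column and the row with entries $f_t(x)$ are submatrices of
$\lambda_G(x)$. So the column and the row with entries $f_t$ have norm at
most $1$. Choose $w:{\rm span}\{f_t\}\to M_m$ as in the definition of
exactness, and put $x_t=w(f_t)$. Then $\|\sum x_t^*x_t\|\le1$ and
$\|\sum x_tx_t^*\|\le1$. For any matrices $b_t$ we also have
\begin{equation}\label{test}
\|U_G(t)\mapsto b_t\|_{CB(C_S,M_N)}\le\Big\|\sum b_t\otimes f_t\Big\|
\le K\Big\|\sum b_t\otimes x_t\Big\|.
\end{equation}

The operator $y=\sum\lambda_\Gamma(g_t)\otimes x_t$ has norm at most $2$, by
the following argument from \cite{HP}. Let $Q_t^\pm$ be the projection onto
the span of the reduced words that begin with $g_t^{\pm1}$. These
projections are mutually orthogonal, and
$\lambda_\Gamma(g_t)=Q_t^+\lambda_\Gamma(g_t)+\lambda_\Gamma(g_t)Q_t^-$.
This splits $y$ into two sums, of norms at most $\|\sum x_t^*x_t\|^{1/2}$
and $\|\sum x_tx_t^*\|^{1/2}$.

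Put $y_\nu=\sum u_\nu(g_t)\otimes x_t$, and let $\tau$ be the state
$\langle\delta_e,\cdot\,\delta_e\rangle$. For each $n$, \eqref{rf} shows
that eventually
$$\tr((y_\nu^*y_\nu)^n)=(\tau\otimes\tr)((y^*y)^n)\le4^n.$$
Let $L_\nu\subset H_\nu\otimes\C^m$ be the spectral subspace of
$y_\nu^*y_\nu$ for the interval $(R^2,\infty)$. Then
$\limsup_\nu\dim L_\nu/\dim H_\nu\le m(4/R^2)^n$ for every $n$, so this
ratio tends to $0$.

The $m$ coordinates of the vectors in $L_\nu$ span a subspace of $H_\nu$ of
dimension at most $m\dim L_\nu$. Let $p_\nu$ be the projection onto its
orthogonal complement. Then $\tr(1-p_\nu)\to0$. The range of
$p_\nu\otimes1$ is orthogonal to $L_\nu$, so $\|y_\nu(p_\nu\otimes1)\|\le R$.
By \eqref{test}, the maps $v_\nu:U_G(t)\mapsto u_\nu(g_t)p_\nu$ on $C_S$
satisfy
$$\|v_\nu\|_{cb}\le KR,\qquad
\|v_\nu(U_G(t))-u_\nu(g_t)\|_2^2=\tr(1-p_\nu)\to0.$$
By Remark \ref{approx}, the conclusion of Theorem \ref{main} holds for $S$
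with $C=KR$. Taking $\vp=1$, we find that $U_G(t)\mapsto z(t)$ has c.b.\
norm at most $K^2R^2$ on $C_S$ for every family $z$ of unitaries.
\end{proof}

In particular, if there is any complete isomorphism between $C_\Lambda$ and
the maximal operator space $\ell_1(\Lambda)$, then $C_\Lambda^*$ is exact and
$\Lambda$ is completely Sidon.

\section{Remarks and an open question}

\subsection{The classical case}

Let $\Lambda$ be a Sidon set in an abelian group, and take $A=\C$. Sections
\ref{interp} and \ref{secfz} then give Drury's interpolation and
Fatou-Zygmund theorems, if $\Gamma$ is taken to be the free abelian group on
$\Lambda$. Three changes are needed. The maps $v_\nu$ now take values in
commutative $C^*$-algebras, so their c.b.\ norms equal their norms, which
are at most the Sidon constant. The kernel of Lemma \ref{tree} becomes a
product of such kernels on copies of $\Z$. Finally, instead of dilating $z$,
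we write it as the mean of two unimodular functions.

\subsection{Constants}

Remark \ref{log} recovers the bound $O(C^2\log(2C))$ of \cite{P1} for the
union of two sets with constant $C$, but does not improve it. We do not know
whether the bound $O(C)$ holds, a question raised in
\cite[Remark 3.4]{P1}. In our proof the factor $C^2$ comes from the square
in \eqref{formula}, which gives both the absolute convergence of the series
and its positivity.

\end{document}
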